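\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\newcommand{\pf}{{\rm pf}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}

\title{Automorphisms of Perfect Surfaces of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

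\begin{document}
\maketitle

\begin{abstract}
A complex surface of general type has only finitely many dominant self-maps. In characteristic $p$ there may be infinitely many inseparable ones, such as Frobenius maps and partial Frobenius maps. In this article we study the bijective self-maps as automorphisms of the perfection. Since being of general type is not preserved by inseparable maps, we require that every surface dominating the given one is of general type. Under this hypothesis we prove that finitely generated groups of automorphisms of degree one are virtually free. We also bound the dynamical degree from below in terms of inseparability, with equality for partial Frobenius maps. Our main result is that these maps are not the only source of dynamics. In every characteristic we construct surfaces satisfying the hypothesis whose perfections carry an automorphism with no periodic curve and with a dynamical degree no power of which is rational. They are obtained from two nets of conics by a Frobenius twist.
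\end{abstract}

\section*{Introduction}

In complex algebraic geometry a positive canonical class leaves no room for dynamics. By Kobayashi--Ochiai~\cite{KO} a variety of general type has only finitely many dominant rational self-maps. By Cantat~\cite{Cantat} a projective surface with an automorphism of positive entropy is birational to the plane, to an abelian surface, to a K3 surface, or to an Enriques surface. In characteristic $p$ the first statement remains true for separable maps by Martin-Deschamps--Lewin-M\'en\'egaux~\cite{ML}. The structure theory of endomorphisms due to Nakayama~\cite{Nakayama} and Cascini--Meng--Zhang~\cite{CMZ} likewise assumes separability. In this article we ask what happens for surfaces of general type when the maps are purely inseparable.

\smallskip

Let us first recall the classical examples. Every variety over a finite field has its Frobenius endomorphism. On a product of two curves one can also apply Frobenius to a single factor. Such \emph{partial Frobenius maps} exist on some surfaces that are not products, namely on Drinfeld's moduli spaces of shtukas~\cite{Drinfeld} and on Hilbert modular surfaces at split primes; see~\cite{GS}. All these maps are bijective. So they become automorphisms of the \emph{perfection} $X^\pf$, which is obtained from $X$ by adjoining all $p$-power roots of functions. An automorphism $g$ of $X^\pf$ acts on the N\'eron--Severi space as a multiple of an isometry. The spectral radius $\lambda(g)$ of this isometry is the \emph{normalized dynamical degree} of $g$. For Frobenius maps and partial Frobenius maps it is a power of $\sqrt p$.

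There is a cheap way to obtain other values. Inseparable maps do not respect the Kodaira dimension, as Shioda's unirational surfaces of general type~\cite{Shioda} show. A purely inseparable cover of a K3 surface or of an abelian surface can be of general type, and its perfection inherits all automorphisms from below. To exclude this we call $X$ \emph{totally of general type} if every smooth projective surface with a dominant rational map to $X$, separable or not, is of general type. In characteristic zero this would be the usual notion. We are led to the following problem.

\medskip
\noindent
{\bf Question.} {\it Let $X$ be a surface which is totally of general type. Do all automorphisms $g$ of $X^\pf$ behave like partial Frobenius maps? Is at least $\lambda(g)$ always a power of $\sqrt p$\,?}
\medskip

\noindent
A positive answer would extend the theorems of Kobayashi--Ochiai and Cantat to inseparable maps. We show that the answer is negative in every characteristic. Let $k$ be any algebraically closed field of characteristic $p$.

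\medskip
\noindent
{\bf Main Theorem~\ref{ThmMain}.} {\it Let $q\ge7$ be a power of $p$ and let $A_0,A_1,A_2,B_0,B_1,B_2$ be general ternary quadratic forms over $k$. Let $X$ be the normalization of the surface
\[
\sum_{i=0}^2 y_i^q\,A_i(x)\;=\;\sum_{i=0}^2 x_i^q\,B_i(y)\;=\;0
\]
in $\BP^2\times\BP^2$. Then $X$ is totally of general type. Its perfection has two involutions whose product $g$ has no periodic curve and satisfies
\[
\lambda(g)+\lambda(g)^{-1}\;=\;q^2+6+16\,q^{-2}.
\]
No positive power of $\lambda(g)$ is rational.}
\medskip

The forms need not be defined over a finite field. If they are, then composing $g$ with a power of Frobenius gives a finite bijective endomorphism of $X$ itself.

\smallskip

Something of the classical finiteness does survive. The function fields with a given perfect closure form, up to Frobenius, the vertices of a tree. The translation length $\ell(g)$ on this tree measures how fast the inseparability of the iterates of $g$ grows. For surfaces that are totally of general type we prove in Theorem~\ref{ThmStructure} that finitely generated groups of automorphisms of degree one are virtually free, and that
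\[
\lambda(g)\;\ge\;p^{\,\ell(g)/2}.
\]
Equality holds if and only if some positive power of $\lambda(g)$ is rational. So partial Frobenius maps are the extremal case of an inequality, and the Main Theorem says that the inequality can be strict.

\smallskip

The involutions in the Main Theorem are easy to find, because a line meets a conic in two points. The difficulty is to control all the surfaces $Y$ that dominate $X$. Each of the two equations is a conic whose coefficients are $p$-th powers, and such a conic carries a twisted differential form. Neither of the two resulting twists is positive on the whole nef cone. However, given a nef divisor $H$ on $Y$, we can change the map from $Y$ to $X$ by the involutions until both twists are positive on $H$. This forces $K_Y\cdot H>0$. Thus the automorphisms are themselves the tool for proving that $X$ is totally of general type.

\smallskip

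We close with the relation to earlier work. For $q=1$ our equations define K3 surfaces with two involutions, of the kind studied by Wehler~\cite{Wehler} and Silverman~\cite{Silverman}. Our computation of $\lambda(g)$ follows theirs. Inseparable equations were used to produce positive subsheaves of differential forms by Koll\'ar~\cite{Kollar}. The link between positivity of the cotangent sheaf and inseparable maps goes back to Rudakov--Shafarevich~\cite{RS}, Ekedahl~\cite{Ekedahl} and Miyaoka~\cite{Miyaoka}. The chains of subfields that we use are studied in general by Grabowski~\cite{Grabowski}. The formulation of the Question is ours; we do not know of it in print. We leave open whether a non-abelian free group can act on the perfection of a surface that is totally of general type.

\renewcommand{\contentsname}{Table of Contents}
\tableofcontents

\section*{Notation}

We use the following symbols.
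\begin{tabbing}
$\Aut(X^\pf)$\qquad\=\kill
$k$ \> an algebraically closed field of characteristic $p>0$,\\[1mm]
$L^\pf$ \> the perfect closure of a field $L$,\\[1mm]
$K_X$ \> the canonical Weil divisor class of a surface $X$,\\[1mm]
$\Omega_X$ \> the double dual of its sheaf of differentials over $k$,\\[1mm]
$N^1(X)$ \> the real vector space of Cartier divisors modulo numerical equivalence,\\[1mm]
$X^\pf$ \> the space $X$ with the structure sheaf $\bigcup_n\CO_X^{1/p^n}$,\\[1mm]
$\Aut(X^\pf)$ \> its group of automorphisms over $k$.
\end{tabbing}
Unless it is given by equations, a \emph{surface} is integral, normal and projective over $k$. It is of general type if a resolution of its singularities is. For a Weil divisor $D$ and $H\in N^1(X)$ the number $D\cdot H$ is defined, and it is non-negative if $D$ is effective and $H$ is nef. Reflexive sheaves of rank one are identified with Weil divisor classes and written additively.

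\section*{\Large Part One\quad Perfect Surfaces}
\addcontentsline{toc}{part}{Part One\quad Perfect Surfaces}

\section{Models and Dynamical Degrees}\label{SectModels}

Let $X$ be a surface with function field $K$.

\begin{definition}
A \emph{model} of $K^\pf$ is a subfield $L\subset K^\pf$ which is finitely generated over $k$ and satisfies $L^\pf=K^\pf$. We denote by $X_L$ the space $X$ with the structure sheaf $\CO_{X^\pf}\cap L$.
\end{definition}

If $L$ is a model, then so is $L^{p^m}$ for every $m\in\BZ$, and $[L:L^p]=p^2$. For large $m$ the scheme $X_L$ is the normalization in $L$ of the Frobenius twist $X_{K^{p^m}}$ of $X$. So it is a surface. We write $K_L$ for its canonical class. An inclusion $L'\subset L$ of models gives a finite bijective morphism $X_L\to X_{L'}$ through which a power of Frobenius factors. Pullback therefore identifies $N^1(X_{L'})$ with $N^1(X_L)$, preserves ampleness, and multiplies the intersection form by $[L:L']$. In this way we identify all these spaces with $N^1(X)$.

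For a $k$-automorphism $\gamma$ of $K^\pf$ we put
\[
\deg\gamma\;=\;[L:L\cap\gamma L]\,/\,[\gamma L:L\cap\gamma L]\;\in\;p^{\BZ}.
\]
This is independent of the model $L$ and multiplicative in $\gamma$. An element $g\in\Aut(X^\pf)$ induces an automorphism $g^\sharp$ of $K^\pf$ and isomorphisms $X_{g^\sharp L}\to X_L$. We set $\deg g=\deg g^\sharp$. The map $g^*$ on $N^1(X)$ preserves the ample cone and multiplies the intersection form by $\deg g$.

\begin{definition}
The \emph{normalized dynamical degree} $\lambda(g)$ is the spectral radius of the isometry $(\deg g)^{-1/2}g^*$ of $N^1(X)$.
\end{definition}

Since this isometry preserves the nef cone, $\lambda(g)$ is one of its eigenvalues. The eigenvalues of an isometry are stable under inversion. So $\lambda(g)^{-1}$ is an eigenvalue too, and $\lambda(g^{-1})=\lambda(g)$.

\begin{definition}
The surface $X$ is \emph{totally of general type} if every smooth surface that admits a dominant rational map to $X$ is of general type.
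\end{definition}

In this case every $X_L$ is of general type, because it is isomorphic as a scheme to $X_{L^{1/p^m}}$, which dominates $X$ for large $m$.

\begin{example}
Let $C$ be a smooth projective curve of genus at least $2$ which is defined over $\BF_q$. Let $g$ act on $C\times C$ as the $q$-Frobenius on the first factor and as the identity on the second. It has degree $q$ and multiplies the two fiber classes by $q$ and $1$. The orthogonal complement of these classes is negative definite. Hence $\lambda(g)=\sqrt q$.
\end{example}

Let $L'\subset L$ be models with $[L:L']=p$. Then $L^p\subset L'$, and the differentials of the elements of $L'$ span a line in the plane $\Omega_{L/k}$. We denote by $N_{L/L'}\subset\Omega_{X_L}$ the saturated subsheaf with this generic fiber. It determines $L'$. Namely, the elements of $L$ whose differentials lie on this line form a proper subfield containing $L'$. We need the following formula of Rudakov--Shafarevich \cite[\S2]{RS}; see also \cite{Ekedahl}.

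\begin{proposition}\label{PropCanonical}
For the morphism $\pi:X_L\to X_{L'}$ of degree $p$ one has
\[
\pi^*K_{L'}\;=\;p\,K_L-(p-1)\,N_{L/L'}\,.
\]
\end{proposition}

The formula is usually written as $\pi^*K_{L'}=K_L-(p-1)F$, where $F$ is the sheaf of vector fields that kill $L'$. One has $F=N_{L/L'}-K_L$. As an identity of Weil divisor classes it may be checked away from finitely many points, so singularities do not matter.

\section{The Tree of Models}

\begin{definition}
Let $\CT$ be the following graph. Its vertices are the classes $[L]=\{L^{p^m}:m\in\BZ\}$ of models. The neighbors of $[L]$ are the classes $[L']$ with $L^p\subsetneq L'\subsetneq L$.
\end{definition}

The relation is symmetric, since $L'^{\,p}\subsetneq L^p\subsetneq L'$. The group $\Aut_k(K^\pf)$ acts on $\CT$.

\begin{proposition}\label{PropTree}
The graph $\CT$ is a tree. If two vertices have distance $n$, then for each representative $L$ of the first there is a representative $L'\subset L$ of the second with $[L:L']=p^n$.
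\end{proposition}

\begin{proof}
Any two vertices have representatives $L'\subset L$. This extension is finite and purely inseparable, so it is a tower of extensions of degree $p$. Thus $\CT$ is connected.

A path of length $n\ge1$ without backtracking is represented by a chain $L_0\supset\ldots\supset L_n$ with $[L_i:L_{i+1}]=p$ and $L_{i+2}\ne L_i^p$. We claim that $L_n\not\subset L_0^p$. For $n=1$ this holds for reasons of degree. For $n\ge2$ we know $L_n\not\subset L_1^p$ by induction. As $[L_2:L_1^p]=p$, this gives $L_2=L_nL_1^p$. So $L_n\subset L_0^p$ would imply $L_2\subset L_0^p$, and then $L_2=L_0^p$ by comparing degrees. This proves the claim.

If the path were closed, we would have $L_n=L_0^{p^m}$ with $m\ge1$, contrary to the claim. Hence $\CT$ is a tree. The chain also proves the second assertion.
\end{proof}

For $g\in\Aut(X^\pf)$ we denote by $\ell(g)$ the translation length of $g^\sharp$ on $\CT$. If $\ell(g)=0$, then $(g^\sharp)^2$ fixes a vertex. Otherwise $g^\sharp$ translates a line, its axis, by $\ell(g)$; see \cite[I.6.4]{Serre}.

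\section{The Canonical Class Along the Tree}

For an ample class $H\in N^1(X)$ and a model $L$ we put
\[
\kappa_H(L)\;=\;\frac{K_L\cdot H}{\sqrt{H\cdot H}}\,,
\]
where both products are computed on $X_L$. This number does not change when $H$ is rescaled. The isomorphism of schemes between $X_L$ and $X_{L^p}$ given by $p$-th powers acts on $N^1(X)$ as a scalar. Hence $\kappa_H$ is a function on the vertices of $\CT$. For $g\in\Aut(X^\pf)$ we have
\begin{equation}\label{EqEquivariance}
\kappa_{g^*H}(g^\sharp L)\;=\;\kappa_H(L)\,.
\end{equation}

\begin{lemma}\label{LemConvex}
If $[L']$ and $[L'']$ are distinct neighbors of $[L]$, then
\[
\kappa_H(L')+\kappa_H(L'')\;\ge\;\bigl(p^{1/2}+p^{-1/2}\bigr)\,\kappa_H(L)\,.
\]
\end{lemma}

\begin{proof}
Take $L'$ and $L''$ of index $p$ in $L$ and compute all products on $X_L$. Proposition~\ref{PropCanonical} gives
\[
\kappa_H(L')\;=\;\frac{\bigl(p\,K_L-(p-1)N_{L/L'}\bigr)\cdot H}{\sqrt p\;\sqrt{H\cdot H}}\,,
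\]
and likewise for $L''$. The sheaves $N_{L/L'}$ and $N_{L/L''}$ have different generic fibers. So their wedge product is non-zero and $K_L-N_{L/L'}-N_{L/L''}$ is effective. Adding the two formulas proves the lemma.
\end{proof}

\begin{theorem}\label{ThmStructure}
Let $X$ be totally of general type.
\begin{enumerate}
\item Every finitely generated subgroup of $\{\gamma\in\Aut_k(K^\pf):\deg\gamma=1\}$ has a free subgroup of finite index.
\item Every $g\in\Aut(X^\pf)$ satisfies $\lambda(g)\ge p^{\,\ell(g)/2}$. Equality holds if and only if some positive power of $\lambda(g)$ is rational.
\end{enumerate}
\end{theorem}

\begin{proof}
An automorphism of degree one that fixes $[L]$ preserves $L$. The group $\Aut_k(L)$ is finite because $X_L$ is of general type~\cite{ML}. So the groups in 1 act on a tree with finite stabilizers. Being finitely generated, they are fundamental groups of finite graphs of finite groups. Hence they are virtually free by \cite[II.2.6]{Serre}.

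For 2 we put $u=(\deg g)^{-1/2}g^*$ and $\ell=\ell(g)$, and we fix a norm on $N^1(X)$. The canonical class of a resolution of $X_L$ is big. So for every model $L$ there is an $\varepsilon>0$ with $K_L\cdot H\ge\varepsilon\|H\|$ for all nef classes $H$. In particular $\kappa_H>0$ for ample $H$.

Assume $\ell=0$ and let $[L]$ be fixed by $(g^\sharp)^2$. By (\ref{EqEquivariance}) the number $K_L\cdot u^{2n}H$ is independent of $n$. So the sequence $u^{2n}H$ is bounded for every ample $H$, and $\lambda(g)=1$.

Now assume $\ell>0$. Fix an ample $H$, let $([L_i])_{i\in\BZ}$ be the axis, and put $\kappa_i=\kappa_H(L_i)$. We orient the axis so that $\kappa_1\ge\kappa_0$. With $s=\sqrt p$, Lemma~\ref{LemConvex} reads
\[
\kappa_{i+1}-s^{-1}\kappa_i\;\ge\;s\,(\kappa_i-s^{-1}\kappa_{i-1})\,.
\]
As $\kappa_1-s^{-1}\kappa_0>0$, there is a constant $C_1>0$ with $\kappa_i\ge C_1s^i$ for all $i\ge1$. On the other hand (\ref{EqEquivariance}) gives $\kappa_{n\ell}\le C_2\|u^{\pm n}\|$, where the sign depends on the orientation. Taking $n$-th roots we obtain $\lambda(g)\ge s^\ell$.

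Finally assume that a positive power of $\lambda(g)$ is rational. After replacing $g$ by a power we may assume that $\lambda(g)$ is rational and $\ell$ is even. Put $L=L_0$. By Proposition~\ref{PropTree} there is an $m\in\BZ$ such that $(g^\sharp L)^{p^m}$ has index $p^\ell$ in $L$. The map $f\mapsto(g^\sharp f)^{p^m}$ defines a finite endomorphism of degree $p^\ell$ of the scheme $X_L$. It acts on $N^1(X)$ as $s^\ell u$ and preserves the lattice of Cartier divisor classes of $X_L$. So its eigenvalue $s^\ell\lambda(g)^{-1}$ is an algebraic integer. Being positive and rational, it is at least $1$. Thus $\lambda(g)=s^\ell$. The converse is clear.
\end{proof}

\section*{\Large Part Two\quad Twisted Nets of Conics}
\addcontentsline{toc}{part}{Part Two\quad Twisted Nets of Conics}

\section{The Surfaces and Their Involutions}

Let $q>1$ be a power of $p$. For a ternary quadratic form $Q$ we denote by $\Delta(Q)$ its half-discriminant. This is a cubic polynomial in the coefficients of $Q$. In every characteristic it is non-zero if and only if the conic $Q=0$ is smooth. Over an algebraically closed field a singular conic is a pair of lines.

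\begin{definition}
A triple $A=(A_0,A_1,A_2)$ of linearly independent ternary quadratic forms over $k$ is an \emph{admissible net} if
\begin{enumerate}
\item the $A_i$ have no common zero in $\BP^2$,
\item no non-zero linear combination of them is the square of a linear form,
\item some linear combination of them defines a smooth conic.
\end{enumerate}
We then define the non-zero cubic form $\delta_A$ by $\delta_A(y)^q=\Delta\bigl(\sum_i y_i^qA_i\bigr)$.
\end{definition}

A general triple is admissible. For condition 2 note that the double lines form a surface in the $\BP^5$ of conics, which a general plane avoids. For admissible nets $A$ and $B$ we let $Z\subset\BP^2\times\BP^2$ be the closed subscheme given by
\begin{equation}\label{EqSurface}
\sum_i y_i^q\,A_i(x)\;=\;0\,,\qquad\sum_i x_i^q\,B_i(y)\;=\;0\,.
\end{equation}

\begin{lemma}\label{LemGeneral}
For all $(A,B)$ in a dense open set the scheme $Z$ is integral of dimension two, and both projections to $\BP^2$ are finite of separable degree $2$.
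\end{lemma}

\begin{proof}
Fix an admissible $A$. As a set, the fiber of the first projection over $x$ is the intersection of the line
\[
l_x:\quad\sum_i A_i(x)^{1/q}\,y_i=0
\]
with the conic $\sum_ix_i^qB_i(y)=0$. For fixed $x$ the linear map $B\mapsto\sum_ix_i^qB_i$ to the space of quadratic forms is surjective. So it imposes three independent linear conditions on $B$ that this form vanishes on $l_x$. Since $x$ varies in dimension two, for general $B$ it happens for no $x$. Moreover, for general $B$ the intersection consists of two distinct points for one fixed $x$, and hence for all $x$ in a dense open set. The second projection is treated symmetrically.

The first equation defines an irreducible threefold, because its fibers over $x$ are the lines $l_x$. The sections $x_i^qy_jy_l$ define a morphism from it to a projective space which is injective on points. By Bertini's irreducibility theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, valid in all characteristics, $Z$ is irreducible for general $B$.

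The differential of the first equation involves only $dx$, and that of the second only $dy$. So $Z$ is smooth where $\delta_A(y)\delta_B(x)\ne0$. This locus is dense since the projections are finite. As a generically reduced complete intersection, $Z$ is reduced. All the properties in question are constructible in $(A,B)$, and the lemma follows.
\end{proof}

From now on $(A,B)$ is as in the lemma, $X$ is the normalization of $Z$, and $K=k(X)$. Let $\pi_1,\pi_2:X\to\BP^2$ be the projections to $x$ and to $y$, and let $H_i=\pi_i^*\CO(1)$. These classes are ample. The equations (\ref{EqSurface}) have bidegrees $(2,q)$ and $(q,2)$, whence
\begin{equation}\label{EqIntersections}
H_1^2\;=\;H_2^2\;=\;2q\,,\qquad H_1\cdot H_2\;=\;q^2+4\,.
\end{equation}

\begin{construction}
By Lemma~\ref{LemGeneral} the map $\pi_i$ makes $K^\pf$ into a quadratic Galois extension of $k(\BP^2)^\pf$. As $\pi_i$ is finite and $X$ is normal, $X^\pf$ is the normalization of $(\BP^2)^\pf$ in this extension. So the non-trivial element of the Galois group defines an involution $\iota_i\in\Aut(X^\pf)$. We put $g=\iota_1\iota_2$ and
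\[
c\;=\;q+4/q\,.
\]
Let $\mu>1$ be the real number with $\mu+\mu^{-1}=c$. We define rational classes $D_n\in N^1(X)$ for $n\in\BZ$ by
\[
D_0=H_1\,,\qquad D_1=H_2\,,\qquad D_{n+1}+D_{n-1}=c\,D_n\,.
\]
\end{construction}

\begin{lemma}\label{LemAction}
We have $\iota_1^*D_n=D_{-n}$ and $\iota_2^*D_n=D_{2-n}$. In particular, for every $n$ there is an element $\gamma$ of the group generated by $\iota_1$ and $\iota_2$ with
\[
\{\gamma^*H_1,\gamma^*H_2\}\;=\;\{D_n,D_{n+1}\}\,,
\]
and all $D_n$ are ample.
\end{lemma}

\begin{proof}
Clearly $\iota_1^*H_1=H_1$. The involution $\iota_1$ acts transitively on the prime divisors above any prime divisor of $\BP^2$. So every $\iota_1$-invariant $\BQ$-divisor is a pullback under $\pi_1$. Hence $H_2+\iota_1^*H_2$ is a multiple of $H_1$. Since $\iota_1$ has degree one, it acts as an isometry. Intersecting with $H_1$ and using (\ref{EqIntersections}), we find that the factor is $2(H_1\cdot H_2)/H_1^2=c$. This proves the first formula for $n=0,1$, and the recursion gives it for all $n$. The second follows by symmetry. The reflections $n\mapsto-n$ and $n\mapsto2-n$ generate a group which is transitive on unordered pairs of consecutive integers.
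\end{proof}

\begin{proposition}\label{PropDynamics}
The number $\mu$ is a quadratic irrationality and $\lambda(g)=\mu^2$. No positive power of $\lambda(g)$ is rational, and no curve on $X$ is periodic under $g$.
\end{proposition}

\begin{proof}
The integer $q^2(c^2-4)=q^4+4q^2+16$ lies strictly between $(q^2+2)^2$ and $(q^2+3)^2$. So $\mu$ is irrational with conjugate $\mu^{-1}$, and $\mu^n$ is irrational for all $n\ne0$.

Let $V$ be the plane spanned by $H_1$ and $H_2$. By Lemma~\ref{LemAction} the map $g^*$ shifts the sequence $(D_n)$ by two steps. So its eigenvalues on $V$ are $\mu^2$ and $\mu^{-2}$. It is an isometry, and $V^\perp$ is negative definite by the Hodge index theorem. Hence $\lambda(g)=\mu^2$.

Suppose that $g^n$ preserves an irreducible curve $\Gamma$ for some $n\ge1$. It induces an automorphism of $\Gamma^\pf$, which multiplies the degrees of line bundles by a power of $p$. Then the non-zero linear form $D\mapsto D\cdot\Gamma$ on $V$ is an eigenvector of the transpose of $(g^n)^*$ with a rational eigenvalue. This is impossible.
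\end{proof}

\section{Differential Forms on Conics}

Let $L$ be the function field of a surface over $k$. Let $Q$ be a ternary quadratic form with coefficients in $L^p$ and $\Delta(Q)\ne0$, and let $x\in L^3$ be a non-zero vector with $Q(x)=0$. The gradient $\nabla Q(x)$ is non-zero because the conic is smooth. We have
\[
x\cdot\nabla Q(x)\;=\;2\,Q(x)\;=\;0\,,\qquad dx\cdot\nabla Q(x)\;=\;d\bigl(Q(x)\bigr)\;=\;0\,.
\]
The second equation uses that the coefficients of $Q$ are $p$-th powers. It follows that there is a unique $\omega(Q,x)\in\Omega_{L/k}$ with
\begin{equation}\label{EqOmega}
x\times dx\;=\;\omega(Q,x)\cdot\nabla Q(x)\,,
\end{equation}
where $\times$ is the vector product. We record three properties.
\begin{itemize}
\item[(a)] For $u\in L^\times$ and $v\in(L^p)^\times$ we have $\omega(vQ,ux)=v^{-1}u\,\omega(Q,x)$.
\item[(b)] For $P\in\GL_3(L^p)$ and $x=Pz$ we have $\omega(Q,x)=\det(P)\,\omega(Q\circ P,z)$.
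\item[(c)] The differentials of the ratios $x_i/x_j$ span the subspace $L\cdot\omega(Q,x)$.
\end{itemize}
All three are immediate from (\ref{EqOmega}).

\begin{lemma}\label{LemPole}
Let $R\subset L$ be the local ring of a prime divisor on a surface with function field $L$. Assume that $Q$ has coefficients in $R^p$ and that $x\in R^3$ has a coordinate which is a unit.
\begin{enumerate}
\item If the reduction of $Q$ is smooth, then $\omega(Q,x)$ is regular along the divisor.
\item If the reduction of $Q$ is geometrically a pair of distinct lines, then $\omega(Q,x)$ has at most a simple pole along the divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case some coordinate of $\nabla Q(x)$ is a unit, and the assertion follows from (\ref{EqOmega}).

In the second case we may replace $R$ by its strict henselization, which does not change pole orders. The ring $R^p$ is isomorphic to $R$, so it is strictly henselian too. The reduction of $Q$ is geometrically reduced, and therefore its two lines are defined over the residue field of $R^p$. Thus after a change of basis over $R^p$ the reduction is $z_1z_2$. On the span of the corresponding two basis vectors the polar form of $Q$ is unimodular. So this span splits off orthogonally, and on it $Q$ factors by Hensel's lemma. We obtain a matrix $P\in\GL_3(R^p)$ with
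\[
(Q\circ P)(z)\;=\;z_1z_2+e\,z_0^2\,,\qquad e\ne0\,.
\]
By (b) it suffices to consider $\omega=\omega(Q\circ P,z)$ for $z=P^{-1}x\in R^3$. If $z_2=0$, then $z_0=0$ and $\omega=0$. Otherwise the component of (\ref{EqOmega}) with index $1$ reads $z_2\,dz_0-z_0\,dz_2=\omega\,z_2$. Hence
\[
\omega\;=\;dz_0-z_0\,\frac{dz_2}{z_2}\,.
\]
A logarithmic differential has at most a simple pole.
\end{proof}

\begin{corollary}\label{CorForm}
Let $A$ be an admissible net. Let $x,y:Y\to\BP^2$ be dominant morphisms from a surface with $\sum_iy_i^qA_i(x)=0$. Then there is a homomorphism
\[
y^*\CO(q-3)\otimes x^*\CO(-1)\;\longrightarrow\;\Omega_Y
\]
whose image at the generic point is the span of the $d(x_i/x_j)$.
\end{corollary}

\begin{proof}
Locally on $Y$ we represent $x$ and $y$ by vectors of regular functions without common zero. We put $Q=\sum_iy_i^qA_i$ and consider the form $\delta_A(y)\,\omega(Q,x)$. Here $\delta_A(y)\ne0$ because $y$ is dominant. Along a prime divisor on which $\delta_A(y)$ does not vanish the reduction of $Q$ is smooth. Along the other prime divisors it is a pair of distinct lines, since $A$ is admissible. So by Lemma~\ref{LemPole} our form is regular in codimension one.

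If $x$ and $y$ are multiplied by units $u$ and $v$, then by (a) the form is multiplied by $u\,v^{3-q}$. Hence the local forms glue to the desired homomorphism. The last assertion is (c).
\end{proof}

On an inseparable cover this homomorphism may vanish. The following proposition shows that it nevertheless controls the canonical class.

\begin{proposition}\label{PropPositive}
Let $Y$ be a smooth surface with function field $L$. Let $x,y:Y\to\BP^2$ be dominant morphisms that satisfy {\rm(\ref{EqSurface})} for some pair of admissible nets. Assume that the field $E$ generated over $k$ by all $x_i/x_j$ and $y_i/y_j$ is not contained in $L^p$. Let $H$ be a nef divisor on $Y$ which has positive intersection number with both
\[
M_1=y^*\CO(q-3)\otimes x^*\CO(-1)\qquad\text{and}\qquad M_2=x^*\CO(q-3)\otimes y^*\CO(-1)\,.
\]
Then $K_Y\cdot H>0$.
\end{proposition}

\begin{proof}
Put $L_0=L$ and $L_{i+1}=E\,L_i^p$. As $L/E$ is finite, there is a least $n\ge0$ with $L_{n+1}=L_n$. Then $L_n/E$ is separable. Since $E\not\subset L_i^p$ and $[L_i:L_i^p]=p^2$, we have $[L_i:L_{i+1}]=p$ for $i<n$.

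The $L_i$ are models of $L^\pf$. Let $Y_i=Y_{L_i}$ be the corresponding surfaces from Section~\ref{SectModels}. Because $E\subset L_i$, the morphisms $x$ and $y$ factor through $Y_i$. So $M_1$ and $M_2$ are defined on $Y_i$. Applying Corollary~\ref{CorForm} to each of the two equations, we obtain homomorphisms
\[
\varphi_i:\;M_1\oplus M_2\;\longrightarrow\;\Omega_{Y_i}
\]
whose generic image is the span of $dE$ in $\Omega_{L_i/k}$. For a Weil divisor class $D$ on $Y_i$ we write $D\cdot H$ for the intersection number of $H$ with the pullback of $D$ to $Y$.

We show $K_{Y_i}\cdot H>0$ by descending induction on $i$. Since $L_n/E$ is separable, $\varphi_n$ is generically an isomorphism. So $K_{Y_n}-M_1-M_2$ is effective and $K_{Y_n}\cdot H>0$.

Let $i<n$. The span of $dE$ in $\Omega_{L_i/k}$ equals that of $dL_{i+1}$, which is the generic fiber of $N=N_{L_i/L_{i+1}}$. As $N$ is saturated, $\varphi_i$ gives a non-zero homomorphism from $M_1$ or from $M_2$ to $N$. Hence $N\cdot H>0$. Now Proposition~\ref{PropCanonical} yields
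\[
p\,(K_{Y_i}\cdot H)\;=\;K_{Y_{i+1}}\cdot H+(p-1)\,(N\cdot H)\;>\;0\,.\qedhere
\]
\end{proof}

\section{The Main Theorem and Its Proof}

\begin{maintheorem}\label{ThmMain}
Let $q\ge7$ be a power of $p$, let $(A,B)$ be as in Lemma~\ref{LemGeneral}, and let $X$ be the normalization of the surface {\rm(\ref{EqSurface})}. Then $X$ is totally of general type. The automorphism $g=\iota_1\iota_2$ of $X^\pf$ has no periodic curve, it satisfies
\[
\lambda(g)+\lambda(g)^{-1}\;=\;q^2+6+16\,q^{-2},
\]
and no positive power of $\lambda(g)$ is rational.
\end{maintheorem}

We need one more lemma, which expresses the reduction theory for the two involutions.

\begin{lemma}\label{LemReduction}
Let $q\ge7$ and let $(h_n)_{n\in\BZ}$ be positive rational numbers with $h_{n+1}+h_{n-1}=c\,h_n$. Then there is an $n$ with
\[
h_{n+1}<(q-3)\,h_n\qquad\text{and}\qquad h_n<(q-3)\,h_{n+1}\,.
\]
\end{lemma}

\begin{proof}
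Write $h_n=\alpha\mu^n+\beta\mu^{-n}$. As the $h_n$ are rational, $\alpha$ and $\beta$ are conjugate elements of the quadratic field $\BQ(\mu)$. So both are non-zero, and the positivity of all $h_n$ shows that both are positive. Therefore the sequence has a smallest term $h$. Its two neighbors have sum $ch$, so the smaller of them lies between $h$ and $ch/2$. It remains to note that $c/2<q-3$. This is equivalent to $q^2-6q-4>0$, which holds for $q\ge7$.
\end{proof}

\begin{proof}[Proof of the Main Theorem~\ref{ThmMain}]
The assertions on $g$ follow from Proposition~\ref{PropDynamics}, because $\mu^2+\mu^{-2}=c^2-2$.

Suppose that $X$ is dominated by a smooth surface which is not of general type. By the classification of surfaces in characteristic $p$ (see \cite{Badescu}) it is birational to a smooth surface $Y$ with a nef divisor $H$ which is not numerically trivial and satisfies
\begin{equation}\label{EqNonPositive}
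K_Y\cdot H\;\le\;0\,.
\end{equation}
Indeed, in Kodaira dimension $-\infty$ we take a ruled surface and its fiber. In Kodaira dimension $0$ we take the minimal model and any ample divisor. In Kodaira dimension $1$ we take the minimal model and $H=K_Y$. These properties persist if we blow up $Y$ and pull back $H$. So we may assume that there is a dominant morphism $\psi:Y\to X$. Let $L$ be the function field of $Y$.

Put $h_n=\psi^*D_n\cdot H\in\BQ$. The classes $\psi^*D_n$ are nef and big, so $h_n>0$ by the Hodge index theorem. Choose $n$ as in Lemma~\ref{LemReduction}, and then $\gamma$ as in Lemma~\ref{LemAction}. The morphism $\gamma\circ\psi^\pf:Y^\pf\to X^\pf$ gives a $k$-embedding $j:K\to L^\pf$. Since $K$ is finitely generated and $\bigcap_mL^{p^m}=k$, there is a least $m\in\BZ$ with $j(K)^{p^m}\subset L$. The field $E=j(K)^{p^m}$ is then not contained in $L^p$.

We raise the coordinates of the two morphisms $\pi_i\circ\gamma\circ\psi^\pf:Y^\pf\to\BP^2$ to the power $p^m$. The resulting coordinate ratios generate $E$. Since $\CO_Y=\CO_{Y^\pf}\cap L$, we obtain dominant morphisms $x,y:Y\to\BP^2$ with
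\[
x^*\CO(1)\;\equiv\;p^m\,\psi^*\gamma^*H_1\,,\qquad y^*\CO(1)\;\equiv\;p^m\,\psi^*\gamma^*H_2\,.
\]
They satisfy (\ref{EqSurface}) for the nets obtained by raising the coefficients of $A$ and $B$ to the power $p^m$. These nets are again admissible. The intersection numbers of $H$ with the line bundles $M_1$ and $M_2$ of Proposition~\ref{PropPositive} are, in some order,
\[
p^m\bigl((q-3)\,h_n-h_{n+1}\bigr)\qquad\text{and}\qquad p^m\bigl((q-3)\,h_{n+1}-h_n\bigr)\,.
\]
Both are positive by the choice of $n$. So Proposition~\ref{PropPositive} gives $K_Y\cdot H>0$, in contradiction to (\ref{EqNonPositive}).
\end{proof}

\begin{corollary}
For every prime $p$ there is a surface over $\overline{\BF}_p$ which is totally of general type and has a finite bijective endomorphism $f$ with the following properties. It has no periodic curve, and no positive power of the spectral radius of $f^*$ on $N^1$ is rational.
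\end{corollary}

\begin{proof}
Take $k=\overline{\BF}_p$. Then $X$ is defined over a finite field $\BF_r$. Let $\Phi$ be its $k$-linear Frobenius endomorphism. It satisfies $\Phi^\sharp K=K^r$ and acts on the plane $V$ spanned by $H_1$ and $H_2$ as the scalar $r$. For large $m$ the automorphism $f=g\circ\Phi^m$ of $X^\pf$ satisfies $f^\sharp K\subset K$. So it comes from a finite bijective endomorphism of $X$ of degree $r^{2m}$. Its eigenvalues on $V$ are $r^m\mu^{\pm2}$, and those on $V^\perp$ have absolute value $r^m$. We conclude as in Proposition~\ref{PropDynamics}.
\end{proof}

\end{document}
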